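\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pair}[2]{\left(#1,#2\right)}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Approach to the Spectral Expansion\\
       for Consecutive Pattern-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg, Kitaev and Perry expanded the number of permutations
avoiding a set of consecutive patterns in terms of the eigenvalues of an
integral operator. Their proof rests on the Riesz--Schauder theory, the
analytic functional calculus and the Kre\u{\i}n--Rutman theorem. We give
a short proof of the full result that needs none of these. Bessel's
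inequality limits the number of large eigenvalues, and Parseval's
identity produces a further one whenever the error term is too large.
We also recover their criteria for a simple dominant eigenvalue, and so
obtain a self-contained proof of Warlimont's conjecture.
\end{abstract}

\section{Introduction}

The subject of this paper is the operator on $L^{2}([0,1]^{m})$ given by
\begin{equation}
(Tf)(x_{1},\ldots,x_{m})
  = \int_{0}^{1} \chi(t,x_{1},\ldots,x_{m}) \cdot
                 f(t,x_{1},\ldots,x_{m-1})\,dt ,
\label{equation_T}
\end{equation}
which Ehrenborg, Kitaev and Perry~\cite{EKP} introduced in order to
count permutations avoiding consecutive patterns.

Here is the notation. Fix $m \geq 2$ and a set
$S \subseteq \mathfrak{S}_{m+1}$. The {\em pattern} of a vector with
distinct real entries is the permutation whose entries are in the same
relative order. A {\em window} of a vector $w$ is a block of $m+1$
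consecutive entries, and $w$ {\em avoids} $S$ if every window has
distinct entries and a pattern outside $S$. Put $\chi(w)=1$ if $w$
avoids $S$ and $\chi(w)=0$ otherwise. Let $\alpha_{n}(S)$ count the
permutations in $\mathfrak{S}_{n}$ that avoid $S$.

We write $\pair{f}{g}=\int f\cdot\overline{g}$ for the inner product,
$\one$ for the constant function, $T^{*}$ for the adjoint and $r(T)$ for
the spectral radius. The {\em multiplicity} of an eigenvalue $\lambda$
is the dimension of $\bigcup_{j}\ker(\lambda I-T)^{j}$, and $\lambda$ is
{\em simple} if this dimension is~$1$. The main result of~\cite{EKP} is
its Theorem~1.1, which we prove in the following slightly more explicit
form.

\begin{theorem}
Let $S$ be any subset of $\mathfrak{S}_{m+1}$ and let $r>0$.
\begin{itemize}
\item[(i)] The points of the spectrum of $T$ of modulus at least $r$ are
eigenvalues, of total multiplicity at most $r^{-2m}$. In particular, the
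spectrum has no accumulation point other than $0$.
\item[(ii)] Suppose that no eigenvalue has modulus $r$ and that the
eigenvalues $\lambda_{1},\ldots,\lambda_{k}$ of larger modulus are
simple. Let $\varphi_{i}$ and $\psi_{i}$ be eigenfunctions of $T$ and of
$T^{*}$ for the eigenvalue $\lambda_{i}$. Then
$\pair{\varphi_{i}}{\overline{\psi_{i}}}\neq 0$ and
\begin{equation}
\frac{\alpha_{n}(S)}{n!}
 = \pair{T^{n-m}\one}{\one}
 = \sum_{i=1}^{k}
   \frac{\pair{\varphi_{i}}{\one}\cdot\pair{\one}{\overline{\psi_{i}}}}
        {\pair{\varphi_{i}}{\overline{\psi_{i}}}}
   \cdot\lambda_{i}^{n-m}+O(r^{n}).
\label{equation_expansion}
\end{equation}
\item[(iii)] If $r(T)>0$, then $r(T)$ is an eigenvalue of both $T$ and
$T^{*}$, in each case with a non-negative eigenfunction.
\end{itemize}
\label{theorem_expansion}
\end{theorem}

The leading term is governed by a directed graph $H_{S}$. Its vertex set
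$X$ consists of the points of $(0,1)^{m}$ with distinct coordinates.
Each vector $(x_{1},\ldots,x_{m+1})\in(0,1)^{m+1}$ avoiding $S$ gives an
edge from $(x_{1},\ldots,x_{m})$ to $(x_{2},\ldots,x_{m+1})$. Paths may
repeat vertices. When $H_{S}$ is strongly connected, its {\em period} is
the greatest common divisor of the lengths of the closed paths through a
fixed vertex, and $H_{S}$ is {\em ergodic} if the period is~$1$. The
next statement combines Theorems~1.6 and~1.7 of~\cite{EKP}.

\begin{theorem}
Let $H_{S}$ be strongly connected with period $d$. Then $r(T)$ is
positive and is a simple eigenvalue with an almost everywhere positive
eigenfunction, and multiplication by $\exp(2\pi i/d)$ preserves the
spectrum. If $d=1$, then some power of $T$ sends every non-zero
$f\geq0$ to an almost everywhere positive function, all other
eigenvalues have modulus less than $r(T)$, and
\begin{equation}
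\alpha_{n}(S)/n! = c\cdot r(T)^{n}+O(r^{n})
\quad\text{for some $c>0$ and $0<r<r(T)$.}
\label{equation_leading}
\end{equation}
\label{theorem_period}
\end{theorem}

A permutation is {\em decomposable} if it can be cut into two non-empty
blocks with all entries of the first below all entries of the second.
Let $G_{S}$ be the graph on $\mathfrak{S}_{m}$ in which each
$\tau\in\mathfrak{S}_{m+1}\setminus S$ gives an edge from the pattern of
its first $m$ entries to the pattern of its last $m$ entries.

\begin{corollary}
The graph $H_{S}$ is ergodic, and so~\eqref{equation_leading} holds, in
each of the following cases:
\begin{itemize}
\item[(a)] $S$ consists of one permutation;
\item[(b)] $S$ contains neither a decomposable permutation nor
$(m+1)\cdots21$;
\item[(c)] $G_{S}$ is strongly connected and $S$ contains no monotone
permutation.
\end{itemize}
\label{corollary_ergodic}
\end{corollary}

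These cases give Corollary~1.4, Theorem~1.5 and Theorem~1.3
of~\cite{EKP}, respectively. Case~(a) is Warlimont's
conjecture~\cite{Warlimont}.

We finish this section by placing the argument among earlier work.
Elizalde and Noy~\cite{Elizalde_Noy} derived asymptotics for several
short patterns from generating functions. The general results are due
to~\cite{EKP}, as are the operator, the formulas of
Subsection~\ref{subsection_counting} and the two graphs. There,
part~(i) of Theorem~\ref{theorem_expansion} is quoted from the
Riesz--Schauder theory~\cite[Section~VII.4]{Dunford_Schwartz}, part~(ii)
comes from contour integrals of the resolvent and spectral projections,
and part~(iii) and the leading term come from theorems of Kre\u{\i}n and
Rutman~\cite{Krein_Rutman}. Ehrenborg and Jung~\cite{Ehrenborg_Jung}
state a weighted version and refer to the same proof. Elizalde's
survey~\cite{Elizalde} suggests reaching Warlimont's conjecture through
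singularity analysis and identifies the step that is missing. We know of
no complete proof other than that of~\cite{EKP}.

Our proof takes a largest finite-dimensional invariant subspace whose
eigenvalues all have modulus at least $r$, and shows that everything
orthogonal to it falls into the error term. One averaging argument,
Lemma~\ref{lemma_Parseval}, does the work of both the Riesz--Schauder
theory and the existence theorem of Kre\u{\i}n and Rutman. Orthogonal
projection takes the place of the spectral projections. No complex
analysis is used, and we do not assume the spectral radius formula. Apart
from the identities of Bessel and Parseval and basic integration theory,
we need only Fekete's lemma and the fact that bounded sequences in
$L^{2}$ have weakly convergent subsequences.

The individual devices are classical, and our contribution is to combine
them into a direct proof. Lemma~\ref{lemma_Bessel} is Schur's
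inequality~\cite{Schur}. Compression to the orthogonal complement of the
generalized eigenfunctions appears
in~\cite[Chapter~I]{Gohberg_Krein}, where the Riesz--Schauder theory is
taken as known. Averaging the resolvent over a circle is the idea behind
Rickart's proof of the spectral radius formula~\cite{Rickart}, and
positive eigenvectors were obtained from the growth of the resolvent by
Bonsall~\cite{Bonsall} and Karlin~\cite{Karlin}.
Lemma~\ref{lemma_phase} is the usual argument for the theorems of Perron
and Jentzsch; see~\cite{Jentzsch,Wielandt}. The path constructions of
Subsection~\ref{subsection_paths} shorten those
of~\cite[Section~3]{EKP}.

\section{The operator $T$}
\label{section_T}

\subsection{Counting with powers of $T$}
\label{subsection_counting}

The Cauchy--Schwarz inequality in the variable $t$
of~\eqref{equation_T} gives $\|T\|\leq1$. The value of $\chi$ on a
vector is the product of its values on the windows. Hence, by induction
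on $n \geq 1$, the value $(T^{n}f)(y)$ is the integral over
$t\in[0,1]^{n}$ of $\chi(t,y)$ times $f$ evaluated at the first $m$
entries of $(t,y)$. The cube $[0,1]^{n}$ splits, up to a null set, into
$n!$ simplices of equal volume, one for each pattern. Taking $f=\one$ we
therefore get, for $n\geq m$,
\begin{equation}
\pair{T^{n-m}\one}{\one}=\int_{[0,1]^{n}}\chi(w)\,dw=\alpha_{n}(S)/n! .
\label{equation_count}
\end{equation}
For general $f$ and $n\geq m$ we get
\begin{equation}
(T^{n}f)(y)=\int_{[0,1]^{m}} K_{n}(x,y)\cdot f(x)\,dx,
\qquad
K_{n}(x,y)=\int_{[0,1]^{n-m}}\chi(x,t,y)\,dt .
\label{equation_kernel}
\end{equation}
Write $K(x,y)=K_{m}(x,y)=\chi(x,y)$.

The next subsection uses three properties of $T$: it is bounded, it
preserves non-negativity, and $T^{m}$ has a kernel with values in
$[0,1]$. The adjoint has the same properties, with kernel $K(y,x)$, so
the arguments apply to $T^{*}$ as well.

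\subsection{Invariant subspaces and the asymptotic expansion}

Let $V$ be a finite-dimensional subspace with $T(V)\subseteq V$, and let
$Q$ be the orthogonal projection onto $V^{\perp}$. Invariance means that
$QT=QTQ$, so $(QT)^{n}=QT^{n}$ for $n\geq1$. The norms of these powers
are submultiplicative, and Fekete's lemma lets us define
$$
\rho(V)=\lim_{n\rightarrow\infty}\|QT^{n}\|^{1/n}
       =\inf_{n\geq1}\|QT^{n}\|^{1/n}.
$$
For $|z|>\rho(V)$ the geometric series
$\sum_{n\geq0}z^{-n-1}(QT)^{n}$ converges in norm to the inverse of
$zI-QT$.

\begin{lemma}
The eigenvalues $\mu_{1},\mu_{2},\ldots$ of $T$ on $V$, repeated
according to multiplicity, satisfy $\sum_{j}|\mu_{j}|^{2m}\leq1$.
\label{lemma_Bessel}
\end{lemma}

\begin{proof}
Take an orthonormal basis $e_{1},e_{2},\ldots$ of $V$ in which $T$ is
triangular. Then $\mu_{j}^{m}=\pair{T^{m}e_{j}}{e_{j}}$ is the inner
product of $K$ with $\overline{e_{j}(x)}\cdot e_{j}(y)$ in
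$L^{2}([0,1]^{2m})$. These functions are orthonormal and $\|K\|\leq1$,
so Bessel's inequality gives the result.
\end{proof}

\begin{lemma}
If $\rho=\rho(V)$ is positive, then $QT$ has an eigenvalue of modulus
$\rho$. If moreover $V=\{0\}$, then $\rho$ itself is an eigenvalue of
$T$, with a non-negative eigenfunction.
\label{lemma_Parseval}
\end{lemma}

\begin{proof}
Put $A=QT$ and $h_{x}=Q(K(x,\cdot))$, so that $\|h_{x}\|\leq1$.
By~\eqref{equation_kernel} we have
$A^{n+m}f=\int f(x)\cdot A^{n}h_{x}\,dx$ for $n\geq0$, and the
Cauchy--Schwarz inequality yields
$$
\rho^{2(n+m)}\leq\|A^{n+m}\|^{2}\leq\int\|A^{n}h_{x}\|^{2}\,dx .
$$
For $|z|>\rho$ let $u(z,x)=\sum_{n\geq0}z^{-n-1}A^{n}h_{x}$, which
solves $(zI-A)u=h_{x}$. For $s>\rho$, Parseval's identity in the
variable $\theta$ gives
$$
\int\frac{1}{2\pi}\int_{0}^{2\pi}\|u(se^{i\theta},x)\|^{2}\,d\theta\,dx
 =\sum_{n\geq0}s^{-2n-2}\int\|A^{n}h_{x}\|^{2}\,dx
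 \geq\frac{\rho^{2m}}{s^{2}-\rho^{2}} .
$$
Letting $s$ decrease to $\rho$, we find points $(z_{j},x_{j})$ with
$|z_{j}|\rightarrow\rho$ and $\|u(z_{j},x_{j})\|\rightarrow\infty$. Let
$f_{j}$ be $u(z_{j},x_{j})$ divided by its norm. After passing to a
subsequence, $z_{j}$ tends to some $\lambda$ of modulus $\rho$ and
$f_{j}$ converges weakly. Since $\|h_{x_{j}}\|\leq1$, we have
$\lambda f_{j}-Af_{j}\rightarrow0$ in norm, and hence also
$\lambda^{m}f_{j}-QT^{m}f_{j}\rightarrow0$.

Now $(T^{m}f_{j})(y)=\pair{f_{j}}{K(\cdot,y)}$ has modulus at most $1$
and converges for each~$y$. By dominated convergence, $T^{m}f_{j}$
converges in norm. Therefore so does $f_{j}$, and its limit is a unit
vector $f$ with $Af=\lambda f$.

When $V=\{0\}$, every $A^{n}h_{x}$ is non-negative, so
$|u(z,x)|\leq u(|z|,x)$. We may then replace each $z_{j}$ by $|z_{j}|$,
which gives $\lambda=\rho$ and $f\geq0$.
\end{proof}

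\begin{proposition}
For each $r>0$ there is an invariant subspace $V$ of dimension at most
$r^{-2m}$ such that all eigenvalues of $T$ on $V$ have modulus at least
$r$, and $\rho(V)<r$.
\label{proposition_maximal}
\end{proposition}

\begin{proof}
Consider the finite-dimensional invariant subspaces on which all
eigenvalues have modulus at least $r$; one of them is $\{0\}$. By
Lemma~\ref{lemma_Bessel} they have dimension at most $r^{-2m}$. Let $V$
be one of largest dimension, and suppose that $\rho(V)\geq r$.
Lemma~\ref{lemma_Parseval} gives $f\neq0$ with $QTf=\lambda f$ and
$|\lambda|\geq r$. Then $f\in V^{\perp}$ and $Tf-\lambda f\in V$. Thus
$V\oplus\mathbb{C}f$ is invariant, and its eigenvalues are those on $V$
together with $\lambda$. This contradicts the choice of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_expansion}]
Take $V$ as in Proposition~\ref{proposition_maximal}.

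(i) Let $|z|\geq r$. With respect to $V\oplus V^{\perp}$ the operator
$zI-T$ is block triangular. Its diagonal block on $V^{\perp}$ is
$zI-QT$, which the geometric series inverts. Hence $z$ lies in the
spectrum of $T$ exactly when it is an eigenvalue of $T$ on $V$.
Furthermore, $(zI-T)^{j}f=0$ implies $(zI-QT)^{j}Qf=0$, so that
$f\in V$. The multiplicities in the whole space are therefore those in
$V$, and they sum to $\dim V\leq r^{-2m}$.

(ii) By the above, $\varphi_{1},\ldots,\varphi_{k}$ is a basis of $V$.
Since $\rho(V)<r$, for any fixed $f$ we may write
\begin{equation}
T^{n}f=\sum_{j=1}^{k}b_{j}(n)\cdot\varphi_{j}+QT^{n}f,
\qquad \|QT^{n}f\|=O(r^{n}).
\label{equation_split}
\end{equation}
The operator $T^{*}$ commutes with complex conjugation, so
$\pair{Tg}{\overline{\psi_{i}}}
 =\lambda_{i}\cdot\pair{g}{\overline{\psi_{i}}}$ for all $g$. In
particular $\pair{\varphi_{j}}{\overline{\psi_{i}}}=0$ for $j\neq i$.
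Pairing~\eqref{equation_split} with $\overline{\psi_{i}}$ gives
$$
\lambda_{i}^{n}\cdot\pair{f}{\overline{\psi_{i}}}
 =b_{i}(n)\cdot\pair{\varphi_{i}}{\overline{\psi_{i}}}+O(r^{n}).
$$
As $|\lambda_{i}|>r$, the choice $f=\overline{\psi_{i}}$ shows that
$\pair{\varphi_{i}}{\overline{\psi_{i}}}\neq0$. Now choose $f=\one$,
solve for $b_{i}(n)$, substitute into~\eqref{equation_split} and pair
with $\one$. Replacing $n$ by $n-m$ and using~\eqref{equation_count}, we
obtain~\eqref{equation_expansion}.

(iii) Let $\rho=\rho(\{0\})=\lim\|T^{n}\|^{1/n}$. The geometric series
shows that $r(T)\leq\rho$, so $\rho>0$. By Lemma~\ref{lemma_Parseval},
$\rho$ is an eigenvalue with a non-negative eigenfunction, and hence
$\rho=r(T)$. The powers of $T^{*}$ have the same norms as those of $T$,
so the lemma gives the same conclusion for $T^{*}$.
\end{proof}

Note that the functions $\psi_{i}$ in part~(ii) always exist. Indeed,
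$T$ commutes with conjugation and so has the same spectrum as $T^{*}$,
and part~(i) applies to $T^{*}$.

\section{The graphs $H_{S}$ and $G_{S}$}

\subsection{The dominant eigenvalue}

A path of length $n\geq1$ in $H_{S}$ is the same as a vector in
$(0,1)^{n+m}$ that avoids $S$, and these vectors form an open set.
Consequently, for $x,y\in X$ and $n\geq m$,
\begin{equation}
K_{n}(x,y)>0
\quad\Longleftrightarrow\quad
\text{there is a path of length $n$ from $x$ to $y$.}
\label{equation_paths}
\end{equation}

\begin{lemma}
Let $M$ be an integral operator whose kernel is bounded and is positive
on $X\times X$. Suppose that $M^{*}\psi=\gamma\psi$ with $\psi\geq0$
non-zero. Then $\psi$ is almost everywhere positive, and every
eigenfunction $f$ of $M$ whose eigenvalue has modulus $\gamma$ is a
scalar multiple of an almost everywhere positive function. In
particular, $\pair{f}{\psi}\neq0$.
\label{lemma_phase}
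\end{lemma}

\begin{proof}
Since $\gamma\psi=M^{*}\psi>0$ almost everywhere, both $\gamma$ and
$\psi$ are positive. We have $\gamma|f|=|Mf|\leq M|f|$, and the two
sides have the same inner product with $\psi$. Hence they agree almost
everywhere, and in particular $|f|>0$ almost everywhere. The equality
$|Mf|(y)=(M|f|)(y)$ at one point $y\in X$ is a case of equality in the
triangle inequality for integrals, so $f$ has constant argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_period}]
Repeating a closed path gives a periodic sequence in $(0,1)$ that avoids
$S$. It takes finitely many values, so for some $\delta>0$ it stays in
$(0,1)$ and avoids $S$ when each entry is moved by less than $\delta$.
By~\eqref{equation_count} we get
$\delta^{n}\leq\alpha_{n}(S)/n!\leq\|T^{n-m}\|$. Thus
$\rho=\rho(\{0\})$ is positive. As in the proof of part~(iii) above,
$\rho=r(T)$, and there are non-zero $\varphi,\psi\geq0$ with
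$T\varphi=\rho\varphi$ and $T^{*}\psi=\rho\psi$.

By~\eqref{equation_paths}, Lemma~\ref{lemma_phase} applies to
$M=\sum_{n\geq m}2^{-n}T^{n}$ with
$\gamma=\sum_{n\geq m}2^{-n}\rho^{n}$. So $\varphi$ and $\psi$ are
almost everywhere positive, and the functional
$f\mapsto\pair{f}{\psi}$ is injective on $\ker(\rho I-T)$. This kernel
is therefore spanned by $\varphi$. The same functional vanishes on the
range of $\rho I-T$, so $\varphi$ is not in that range. Hence $\rho$ is
simple.

Fix a vertex $v$. All paths from $v$ to a vertex $y$ have the same
length $\ell(y)$ modulo~$d$, as one sees by appending a fixed path back
to $v$. The function $\ell$ increases by $1$ along each edge, and it is
measurable by~\eqref{equation_paths}. Let $\zeta=\exp(2\pi i/d)$ and let
$D$ be multiplication by $\zeta^{\ell}$. Then $DTD^{-1}=\zeta T$, so
$T$ and $\zeta T$ have the same spectrum.

Finally, let $d=1$. The lengths of the closed paths through $v$ are
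closed under addition and have greatest common divisor $1$, so they
include all large integers. Hence each pair $(x,y)$ of vertices is
joined by paths of all large lengths. Increasing bijections of $(0,1)$
act as automorphisms of $H_{S}$, so the set of these lengths depends
only on the relative order, ties included, of the $2m$ coordinates of
$(x,y)$. There are finitely many such orders. Thus one $N\geq m$
satisfies $K_{N}>0$ on all of $X\times X$, and $T^{N}$ is the required
power.

If $f$ is an eigenfunction of $T$ with eigenvalue $\lambda$ of modulus
$\rho$, then Lemma~\ref{lemma_phase} for $M=T^{N}$ gives
$\pair{f}{\psi}\neq0$. Since
$\lambda\cdot\pair{f}{\psi}=\pair{Tf}{\psi}=\rho\cdot\pair{f}{\psi}$, we
conclude that $\lambda=\rho$. By Theorem~\ref{theorem_expansion}(i),
some positive $r<\rho$ exceeds the moduli of all the other eigenvalues.
Now~\eqref{equation_expansion} with $k=1$ is~\eqref{equation_leading},
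and $c>0$ because $\varphi$ and $\psi$ are positive.
\end{proof}

\subsection{Constructing paths}
\label{subsection_paths}

\begin{proof}[Proof of Corollary~\ref{corollary_ergodic}]
It suffices to join any $x,y\in X$ by paths of all large lengths.

Suppose first that $S$ has no decomposable member. Let
$w\in(0,1)^{n}$ avoid $S$, with its first $m$ entries above those of $x$
and its last $m$ entries below those of $y$. A window of $(x,w,y)$ that
does not lie inside $w$ has a decomposable pattern, so $(x,w,y)$ avoids
$S$. In case~(b), we take $w$ decreasing, of any length $n\geq2m$.

In case~(a), let $S=\{\sigma\}$. Replacing every coordinate $t$ by $1-t$
if necessary, we may assume that $\sigma_{1}>\sigma_{m+1}$, so that
$\sigma$ is not decomposable. Case~(b) applies unless $\sigma$ is
decreasing. If it is, let $w$ consist of $m$ increasing entries near $1$
followed by $n-m\geq m$ increasing entries near $0$. This vector has
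only one descent, while $\sigma$ has $m\geq2$, so $w$ avoids $S$.

In case~(c), a path in $G_{S}$ lifts to $H_{S}$ from any initial vertex
with the right pattern: append entries one at a time, each in the
interval that the edge prescribes. The same works backwards from a final
vertex. So there are vectors $p$, $w$ and $q$ avoiding $S$, each of
length at least $m$, such that
\begin{itemize}
\item $p$ begins with $x$ and ends with $m$ increasing entries,
\item $w$ begins with $m$ increasing entries and ends with $m$
decreasing entries,
\item $q$ begins with $m$ decreasing entries and ends with $y$.
\end{itemize}
Rescale $w$ so that its entries exceed all those of $p$ and $q$. Let $t$
be an increasing vector of any length whose entries lie above those of
$p$ and below those of $w$. Every window of $(p,t,w,q)$ is monotone or
lies inside one of $p$, $w$ and $q$. Hence $(p,t,w,q)$ avoids $S$.
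\end{proof}

\section{Concluding remarks}

The proofs of parts~(i) and~(ii) of Theorem~\ref{theorem_expansion} use
only that $T$ is a bounded real operator and that $K$ is bounded. They
therefore also give the weighted expansion of Ehrenborg and
Jung~\cite[Theorem~2.1]{Ehrenborg_Jung}, where $\chi$ may be negative.
The bound $r^{-2m}$ acquires the factor $\|K\|^{2}$, and the two copies
of $\one$ are replaced by the initial and final weight functions.

Proposition~\ref{proposition_maximal} does not assume that the
eigenvalues are simple, and it does not show that they are. Our argument
thus says nothing about the conjecture in~\cite{EKP} that all non-zero
eigenvalues are simple when $H_{S}$ is ergodic.

\begin{thebibliography}{99}

\bibitem{Bonsall}
{\sc F.~F.~Bonsall,} Linear operators in complete positive cones,
{\em Proc.\ London Math.\ Soc.\ (3)} {\bf 8} (1958), 53--75.

\bibitem{Dunford_Schwartz}
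{\sc N.~Dunford and J.~T.~Schwartz,} {\em Linear Operators, Part~I},
Interscience, New York, 1958.

\bibitem{Ehrenborg_Jung}
{\sc R.~Ehrenborg and J.~Jung,} Descent pattern avoidance,
{\em Adv.\ in Appl.\ Math.} {\bf 49} (2012), 375--390.

\bibitem{EKP}
{\sc R.~Ehrenborg, S.~Kitaev and P.~Perry,} A spectral approach to
consecutive pattern-avoiding permutations,
{\em J.\ Comb.} {\bf 2} (2011), 305--353; arXiv:1009.2119.

\bibitem{Elizalde}
{\sc S.~Elizalde,} A survey of consecutive patterns in permutations, in
{\em Recent Trends in Combinatorics}, Springer, 2016; arXiv:1504.07265.

\bibitem{Elizalde_Noy}
{\sc S.~Elizalde and M.~Noy,} Consecutive patterns in permutations,
{\em Adv.\ in Appl.\ Math.} {\bf 30} (2003), 110--125.

\bibitem{Gohberg_Krein}
{\sc I.~C.~Gohberg and M.~G.~Kre\u{\i}n,} {\em Introduction to the
Theory of Linear Nonselfadjoint Operators}, American Mathematical
Society, Providence, 1969.

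\bibitem{Jentzsch}
{\sc R.~Jentzsch,} \"Uber Integralgleichungen mit positivem Kern,
{\em J.\ Reine Angew.\ Math.} {\bf 141} (1912), 235--244.

\bibitem{Karlin}
{\sc S.~Karlin,} Positive operators,
{\em J.\ Math.\ Mech.} {\bf 8} (1959), 907--937.

\bibitem{Krein_Rutman}
{\sc M.~G.~Kre\u{\i}n and M.~A.~Rutman,} Linear operators leaving
invariant a cone in a Banach space,
{\em Uspekhi Mat.\ Nauk} {\bf 3} (1948), no.~1, 3--95.

\bibitem{Rickart}
{\sc C.~E.~Rickart,} An elementary proof of a fundamental theorem in the
theory of Banach algebras,
{\em Michigan Math.\ J.} {\bf 5} (1958), 75--78.

\bibitem{Schur}
{\sc I.~Schur,} \"Uber die charakteristischen Wurzeln einer linearen
Substitution mit einer Anwendung auf die Theorie der
Integralgleichungen, {\em Math.\ Ann.} {\bf 66} (1909), 488--510.

\bibitem{Warlimont}
{\sc R.~Warlimont,} Permutations avoiding consecutive patterns,
{\em Ann.\ Univ.\ Sci.\ Budapest.\ Sect.\ Comput.} {\bf 22} (2003),
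373--393.

\bibitem{Wielandt}
{\sc H.~Wielandt,} Unzerlegbare, nicht negative Matrizen,
{\em Math.\ Z.} {\bf 52} (1950), 642--648.

\end{thebibliography}

\end{document}
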